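# Nonlinear Decentralized SGD under Heavy-Tailed Noise: Necessary and Sufficient Conditions and the Hierarchy of Nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clipping, its smooth variants and normalization are all used to protect stochastic gradient methods from heavy-tailed noise. Armacki, Cai and Sayed (2026) proved that clipped decentralized SGD (DSGD) is order-optimal under bounded heterogeneity, and asked whether nonlinearities can be ranked. We answer this question for smooth non-convex costs and noise with a bounded $p$-th moment, $p\in(1,2]$. We give four explicit inequalities that an *arbitrary measurable* gradient map must satisfy if DSGD or gradient tracking is to reach a given accuracy with it, and we prove a converse. These results identify all order-optimal maps and give the complexity of the usual ones up to constants. No map improves on hard clipping, which for $p<2$ attains the optimal rate with linear speed-up, without logarithmic factors or a heterogeneity bound. Its smooth variants match it when heterogeneity is bounded. Otherwise, $\tanh$ is polynomially slower exactly when $3/2<p<2$, and smooth clipping exactly when $4/3<p<2$. Gradient tracking does not change this ranking.

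## 1 Introduction

In decentralized learning, $n$ agents minimize the average of their costs by exchanging messages with their neighbors. When the gradient noise is heavy-tailed, the simplest remedy is for each agent to pass its stochastic gradient through a nonlinear map. The map has two competing tasks. It must suppress rare large samples. It must also preserve the cancellation between local gradients, which can be large even where the global gradient is small. We determine which maps do both.

**Table 1.** Exact exponents for $p\in(1,2)$, from Theorem 3. With the best step-size and radius, DSGD and gradient tracking both need $\Theta(\epsilon^{-\rho}/n)$ iterations. The optimal exponent is $\rho_\star=\frac{3p-2}{p-1}$.

| Nonlinearity | $\rho$, fixed heterogeneity bound | $\rho$, no heterogeneity bound |
|---|---|---|
| hard clipping, $\min\{r,1\}$ | $\rho_\star$ | $\rho_\star$ |
| $\tanh r$, $\arctan r$, $r/\sqrt{1+r^2}$ | $\rho_\star$ | $\rho_\star$ if $p\le\frac32$; $8-2p$ otherwise |
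| smooth clipping, $r/(1+r)$ | $\rho_\star$ | $\rho_\star$ if $p\le\frac43$; $10-3p$ if $\frac43\le p\le\frac53$; $\frac{2p}{p-1}$ otherwise |
| none | $\frac{2p}{p-1}$ | $\frac{2p}{p-1}$ |
| normalization, sign | no convergence | no convergence |

### 1.1 Related Literature

**Centralized Settings.** Finding an $\epsilon$-stationary point in high dimension requires $\Omega(L\Delta\sigma^{p/(p-1)}\epsilon^{-\rho_\star})$ oracle calls (Zhang et al., 2020; Liu and Zhou, 2025). Clipped SGD attains this exponent (Zhang et al., 2020; Nguyen et al., 2023). Fatkhullin et al. (2025) show that the exact exponent of vanilla SGD is $2p/(p-1)$, and Koloskova et al. (2023) prove that clipping at a fixed radius leaves a bias. Jakovetić et al. (2023) and Armacki et al. (2025) give upper bounds for broad classes of joint and component-wise nonlinearities under symmetric noise.

**Decentralized Settings.** Yu et al. (2026) show that normalized DSGD can fail, and repair it with momentum and gradient tracking (GT). Wang et al. (2026) obtain the optimal sample complexity without a heterogeneity bound, using normalization, GT, mini-batches and accelerated gossip. Li and Chi (2025) analyze smooth clipping under bounded variance. The closest work is Armacki, Cai and Sayed (2026), who prove a $\widetilde{\mathcal O}(\epsilon^{-\rho_\star}/n)$ bound for clipped DSGD under a heterogeneity condition. They leave open whether nonlinearities form a hierarchy, and whether baseline GT with clipping removes that condition. To our knowledge, no earlier work gives necessary conditions on a general nonlinearity. We therefore ask:

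> *Which maps allow a baseline decentralized method to reach accuracy $\epsilon$, and how many iterations does each need?*

### 1.2 Contributions

- We give sufficient conditions (Theorem 1) and necessary conditions (Theorem 2) of the same form. Neither assumes continuity, monotonicity, symmetry or boundedness of the map.
- We prove that hard clipping is the best of all maps up to constants, and compute the exact complexity of its competitors (Theorem 3).
- We show that local clipping attains the optimal rate with high probability and in expectation, with no heterogeneity bound (Theorem 4). This holds for DSGD when $p<2$, and for baseline GT when $p\le2$.

**Novelty.** The main step is to show that convergence forces approximate linearity. We build problems on which three groups of agents hold any prescribed gradients with zero sum. A successful map must then nearly satisfy Cauchy's functional equation, and a stability argument in the style of Hyers (1941) yields a slope. A second family of problems controls the map on large inputs. The upper bound uses the bias–variance split and induction of Sadiev et al. (2023) and Armacki, Cai and Sayed (2026), and also tracks the distance traveled.

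**Paper Organization.** Section 2 describes the methods, Section 3 states the results, and Section 4 concludes. The Supplement contains all proofs. We report no experiments.

**Notation.** Bold symbols stack the agents' vectors, bars denote averages over agents, and $n\times n$ matrices act on the agent index. Unless stated otherwise, $c,C>0$ are absolute constants that may change between lines.

## 2 Preliminaries

### 2.1 Problem Setup

The agents minimize $f=\frac1n\sum_if_i$ over $\mathbb R^d$, where $n\ge4$. All start from $x_i^1=0$. At time $t$, agent $i$ receives one stochastic gradient $g_i^t=\nabla f_i(x_i^t)+z_i^t$. We use the same error measure as Armacki, Cai and Sayed (2026),
$$\mathcal E_T=\frac1{nT}\sum_{t\le T}\sum_{i\le n}\|\nabla f(x_i^t)\|^2 .$$

### 2.2 Methods

Let $\Phi:\mathbb R^d\to\mathbb R^d$ be measurable, with the step-size absorbed into it. Put $u_i^t=\Phi(g_i^t)$, and $\mathbf u^t=0$ for $t\le0$. For a weight matrix $W$, the two methods are
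$$\text{DSGD:}\quad\mathbf x^{t+1}=W(\mathbf x^t-\mathbf u^t),$$
$$\text{GT:}\quad\mathbf d^t=W(\mathbf d^{t-1}+\mathbf u^t-\mathbf u^{t-1}),\qquad\mathbf x^{t+1}=W(\mathbf x^t-\mathbf d^t),\qquad \mathbf d^0=0 .$$
We call $\Phi$ *joint* if $\Phi(g)=\varphi(\|g\|)g$ for a scalar function $\varphi$.

## 3 Main Results

### 3.1 Assumptions

**Assumption 1.** $W$ is doubly stochastic, and $P=W-\frac1n\mathbf 1\mathbf 1^\top$ satisfies $\lambda:=\|P\|<1$.

**Assumption 2.** Each $\nabla f_i$ is $L$-Lipschitz, and $f(0)-f^\star\le\Delta$, where $f^\star=\inf f$.

**Assumption 3.** For every $i$, the quantity $\|\nabla f_i(x)-\nabla f(x)\|$ is at most $\zeta$ at $x=0$ and at most $A$ everywhere.

We allow $A=\infty$, in which case there is no heterogeneity bound.

**Assumption 4.** Given the past, the vectors $z_i^t$ are independent across agents, have mean zero, and satisfy $\mathbb E_t\|z_i^t\|^p\le\sigma_i^p$, where $\frac1n\sum_i\sigma_i^p\le\sigma^p$.

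Fix the method, $W$, $A$, $p$, $d$ and positive numbers $L,\Delta,\sigma,\zeta$. The *complexity* $T(\Phi,\epsilon)$ is the least $T$ such that $\mathbb P(\mathcal E_T\le\epsilon^2)\ge0.9$ on every problem satisfying Assumptions 2–4. It is infinite if there is no such $T$.

### 3.2 Theoretical Guarantees

The two methods can be treated together. Let $e_i^t=x_i^t-\bar x^t$.

**Lemma 1.** *We have $\bar x^{t+1}=\bar x^t-\bar u^t$ and $\mathbf e^t=-\sum_{j\ge1}M_j\mathbf u^{t-j}$. Here $M_j=P^j$ for DSGD, and $M_j=jP^{j+1}-(j-1)P^j$ for GT. In both cases $M_j\mathbf 1=0$.*

Define
$$K=\sum_jM_j,\qquad\kappa=\max_{\mathbf s\in[-1,1]^n}\frac{\|K\mathbf s\|}{\sqrt n},\qquad\Gamma=1+\sum_jj\|M_j\|,\qquad H_\epsilon=\min\Big\{A,\frac{L\Delta}{\epsilon}\Big\}.$$
For GT the sum telescopes, so $\kappa=0$. For DSGD we have $\kappa\le\lambda/(1-\lambda)$. In that case $K$ is the matrix that governs the bias in the strongly convex analysis of Versini et al. (2026).

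Throughout we take $A\ge C_0\max\{\sigma,n\Gamma\sqrt{L\Delta}\}$ for an absolute constant $C_0$. The upper bounds cover smaller $A$ by inclusion. The threshold $\epsilon_0>0$ below depends only on $W,d,p,L,\Delta,\sigma,\zeta$. In particular, it does not depend on $\Phi$ or $A$.

A *slope* is a $d\times d$ matrix $S$ with $\underline\alpha:=\min_{\|\omega\|=1}\langle\omega,S\omega\rangle>0$. We write $\alpha=\|S\|$ and $\nu=\alpha/\underline\alpha$. The main case is $S=\alpha I$, where $\alpha$ is the step-size and $\nu=1$.

**Definition.** Let $T_\star=\Delta/(\alpha\epsilon^2)$ and $G=H+\sigma(nT_\star)^{1/p}$. The map $\Phi$ is *$(\epsilon,H)$-admissible with slope $S$* if:

- **(C1)** $\|\Phi(g)-Sg\|\le\alpha\epsilon$ whenever $\|g\|\le H$;
- **(C2)** $\|\Phi(g)-Sg\|\le\alpha\epsilon(\|g\|/\sigma)^p$ whenever $H\le\|g\|\le G$;
- **(C3)** $L\|\Phi(g)\|^2\le n\alpha\epsilon^2(\|g\|/\sigma)^p$ whenever $H\le\|g\|\le G$;
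- **(C4)** $\alpha L\kappa H\le\epsilon$.

In order, these conditions control the bias from heterogeneity, the bias from noise, the variance and the consensus gap. Inputs larger than $G$ are too rare to matter. All four conditions weaken as $\epsilon$ grows.

**Theorem 1 (sufficiency).** *Let $\nu\epsilon\le\epsilon_0$. If $\Phi$ is $(\epsilon,520\nu H_\epsilon)$-admissible with slope $S$, then*
$$T(\Phi,520\nu\epsilon)\le\frac{\Delta}{\alpha\epsilon^2}.$$

**Theorem 2 (necessity).** *Let $\epsilon\le\epsilon_0$, and let $\Phi$ be any measurable map with $T(\Phi,\epsilon)<\infty$. Put $D=1$ if $\Phi$ is joint and $D=d$ otherwise. There is a slope $S$ such that $\Phi$ is $(CD\epsilon,H)$-admissible with slope $S$ for every $H\in[\sigma,H_\epsilon/C_0]$, and*
$$T(\Phi,\epsilon)\ge\frac{c\,\nu\Delta}{\alpha\epsilon^2}.$$
*If $\Phi$ commutes with signed permutations of the coordinates, then $S=\alpha I$.*

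We next apply these theorems to concrete maps. A *profile of order $k>1$* is a bounded, concave, nondecreasing function $\psi$ on $[0,\infty)$ with $\psi(0)=0$ and $\psi(r)=r-br^k+o(r^k)$ as $r\to0$, for some $b>0$. It generates the maps
$$\Phi(g)=\eta\gamma\,\psi(\|g\|/\gamma)\,g/\|g\|,\qquad\eta,\gamma>0 .$$
Smooth clipping has order $2$ and $\tanh$ has order $3$. Hard clipping is generated in the same way by $\min\{r,1\}$. Let
$$\mathcal T(\gamma)=\frac{L\Delta\,\sigma^p\gamma^{2-p}}{n\epsilon^4}+\frac{\kappa L\Delta H_\epsilon}{\epsilon^3},$$
$$\gamma_-=\sigma\Big(\frac\sigma\epsilon\Big)^{\frac1{p-1}},\qquad\gamma_k=H_\epsilon\Big(\frac{H_\epsilon}\epsilon\Big)^{\frac1{k-1}},\qquad\gamma_+=\sigma\Big(\frac{\sigma\sqrt{L\Delta}}{\epsilon^2}\Big)^{\frac1{p-1}} .$$

**Theorem 3 (hierarchy).** *For all sufficiently small $\epsilon$, and up to factors depending only on $p$ and $\psi$, the infimum of $T(\Phi,\epsilon)$ equals:*

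1. *$\mathcal T(\gamma_-)$ over all measurable maps, and also over hard clipping maps;*
2. *$\mathcal T(\operatorname{median}\{\gamma_-,\gamma_k,\gamma_+\})$ over the maps generated by a profile $\psi$ of order $k$;*
3. *$\mathcal T(\gamma_+)$ over the maps $\Phi(g)=\eta g$;*
4. *$\infty$ over positively homogeneous maps of a fixed degree other than one.*

*The same formulas hold for component-wise clipping and component-wise profiles, with factors depending also on $d$.*

For hard clipping, the success probability can be raised at no cost.

**Theorem 4.** *Let $H=520H_\epsilon$. Run hard clipping with*
$$\gamma=\max\{\gamma_-,H\},\qquad\eta=\alpha=\min\Big\{\frac{n\epsilon^2}{L\sigma^p\gamma^{2-p}},\frac{\epsilon}{L\kappa H}\Big\},\qquad T=\Big\lfloor\frac{\Delta}{50\alpha\epsilon^2}\Big\rfloor .$$
*For $\epsilon\le\epsilon_0$ we have $T\le C\,\mathcal T(\gamma_-)$, and*
$$\mathbb P\big(\mathcal E_T>(520\epsilon)^2\big)\le e^{-c_*/\epsilon},\qquad\mathbb E\,\mathcal E_T\le(521\epsilon)^2,$$
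*where $c_*>0$ depends on the same parameters as $\epsilon_0$.*

**How Theorems 1 and 2 Match.** Joint maps and odd component-wise maps commute with signed permutations, so $\nu=1$ for them. Suppose such a map succeeds in $T$ iterations. Theorem 2 then verifies the hypothesis of Theorem 1 once $\epsilon$ is multiplied, and $A$ divided, by $CD$. Theorem 1 returns a horizon $\mathcal O(T)$.

For an arbitrary map, Theorem 2, Lemma 2(a) in the Supplement and (C4) give $T(\Phi,\epsilon)\ge c_{p,d}\,\nu\,\mathcal T(\gamma_-)$. Every order-optimal family therefore has bounded $\nu$, and is certified by Theorem 1 in the same way.

**Convergence Rates.** Without a heterogeneity bound,
$$\mathcal T(\gamma_-)=\frac{L\Delta\,\sigma^{p/(p-1)}}{n\,\epsilon^{(3p-2)/(p-1)}}+\frac{\kappa L^2\Delta^2}{\epsilon^4}.$$
The first term is the centralized lower bound divided by $n$. The second is of lower order when $p<2$, and it vanishes for GT.

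**Comparison with Existing Works.** For $p<2$, Theorem 4 removes both the heterogeneity condition and the logarithmic factors from the two main theorems of Armacki, Cai and Sayed (2026), for the same algorithm. Part 3 of Theorem 3 is a network version of the rate of Fatkhullin et al. (2025). Part 4 extends the counterexample of Yu et al. (2026).

**Insights.** An iterate can travel a distance $\Delta/\epsilon$ before the gradient drops below $\epsilon$. Along the way, local gradients can grow to $L\Delta/\epsilon$ while still canceling on average. A profile of order $k$ distorts a gradient of size $H_\epsilon$ by about $H_\epsilon^k/\gamma^{k-1}$, so it needs $\gamma\gtrsim\gamma_k$. When this exceeds the radius $\gamma_-$ that the noise requires, the extra variance slows the method down. For $A=\infty$ this happens exactly when $2k/(k+1)<p<2$. Hard clipping has no distortion inside its radius.

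## 4 Conclusion

We gave necessary and sufficient conditions on the gradient map in DSGD and GT, and derived the exact ranking of the standard nonlinearities. The results concern small $\epsilon$, the time-averaged error $\mathcal E_T$, and a fixed map applied to each local stochastic gradient. Momentum, error feedback and time-varying maps fall outside the lower bounds. We have not optimized $\epsilon_0$, and we do not treat clipping of the tracker, a further question of Armacki, Cai and Sayed (2026).

# Supplement

## A Missing Proofs

Replacing $x$ by $Lx/\sigma$ and $f$ by $Lf/\sigma^2$, we assume $L=\sigma=1$. We write $O_*(\cdot)$ for bounds whose constants depend only on $W,d,p,\Delta,\zeta$. All smallness requirements on $\epsilon$ are uniform in $\Phi$, $T$ and $A$.

### A.1 General Results

We use three known inequalities.

- **(F1)** (Dubins and Savage, 1965). For real martingale differences $X_s$ and $\theta,b>0$, the probability that $\sum_{s\le t}X_s\ge b+\theta\sum_{s\le t}\mathbb E_sX_s^2$ for some $t$ is at most $1/(1+\theta b)$.
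- **(F2)** (The $\pi/2$ theorem; Nesterov, 1998). If $Q\succeq0$ and $\|v_i\|\le1$, then $\sum_{i,j}Q_{ij}\langle v_i,v_j\rangle\le\frac\pi2\max_{\mathbf s\in\{\pm1\}^n}\mathbf s^\top Q\mathbf s$. Taking $Q=K^\top K$ gives $\|K\mathbf v\|\le\sqrt{\pi n/2}\,\kappa\max_i\|v_i\|$ for every $\mathbf v$.
- **(F3)** (Pinelis, 1994). If martingale differences in $\mathbb R^d$ satisfy $\|X_s\|\le b$ and $\sum_s\mathbb E_s\|X_s\|^2\le v$, then $\mathbb P(\max_t\|\sum_{s\le t}X_s\|\ge r)\le2\exp(-r^2/(2v+2br/3))$.

*Proof of Lemma 1.* Averaging the updates gives the first identity, since $\bar d^t=\bar u^t$. For DSGD, unroll $\mathbf e^{t+1}=P(\mathbf e^t-\mathbf u^t)$. For GT, the centered tracker equals $\sum_{j\ge0}P^{j+1}(\mathbf u^{t-j}-\mathbf u^{t-j-1})$. Hence $\mathbf e^t=-\sum_{j\ge1}jP^{j+1}(\mathbf u^{t-j}-\mathbf u^{t-j-1})$, and collecting terms gives $M_j$. ∎

For an admissible map, put
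$$B=S/\alpha,\qquad\Psi=\Phi/\alpha,\qquad\widetilde\Psi(g)=\Psi(g)\mathbb 1\{\|g\|\le G\},\qquad V=n\epsilon^2/\alpha .$$
Then (C3) reads $\|\Psi(g)\|^2\le V\|g\|^p$.

**Lemma 2.** *Let $\Phi$ be $(\epsilon,H)$-admissible, with $2\epsilon\le1\le H$ and $\epsilon^2<\Delta$.*

*(a) The number $r=\max\{H,(2\epsilon)^{-1/(p-1)}\}$ satisfies $r^{2-p}\le4V$. In particular, $\alpha\le4n\epsilon^2$.*

*(b) If $\|v\|\le H/2$ and $g=v+z$, then*
$$\|\widetilde\Psi(g)-Bg\|\le\epsilon(1+8\|z\|^p),\qquad\|\widetilde\Psi(g)-Bv\|^2\le V(8+16\|z\|^p).$$

*Proof.* Choose a unit vector $w$ with $\|Bw\|=1$. We first show that $G<2\epsilon G^p$. If not, (C2) gives $\|\Psi(Gw)\|\ge G/2$. Then (C3) gives $\alpha G^2/4\le n\epsilon^2G^p\le n\epsilon G/2$, so $\alpha G\le2n\epsilon$. Also $G\ge2\epsilon G^p\ge2\epsilon nT_\star$. Hence $\alpha T_\star\le1$, which contradicts $\epsilon^2<\Delta$.

It follows that $r\in[H,G]$. We have $\|\Psi(rw)\|\ge r/2$, by (C1) if $r=H$ and by (C2) otherwise. Now (C3) gives (a).

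Since $G<2\epsilon G^p$, every $g$ with $\|g\|\ge H$ satisfies $\|\widetilde\Psi(g)-Bg\|\le2\epsilon\|g\|^p$ and $\|\widetilde\Psi(g)\|^2\le V\|g\|^p$. If $\|g\|>H$, then $\|g\|\le2\|z\|$. Together with (C1), this proves the first bound in (b).

For the second bound we use $1\le H^{2-p}\le4V$. If $\|g\|>H$, the left side is at most $2V\|g\|^p+H^2/2\le16V\|z\|^p$. If $\|g\|\le H$, then $\|z\|\le3H/2$, and the left side is at most $2\epsilon^2+2\|z\|^2\le8V+12V\|z\|^p$. ∎

### A.2 Sufficiency: Proof of Theorem 1

Let $H=520\nu H_\epsilon$ and $T=\lfloor T_\star/50\rfloor$. By Lemma 2(a), $T\ge T_\star/100$. Define
$$\eta_i^t=\big(\widetilde\Psi(g_i^t)-B\nabla f_i(x_i^t)\big)\,\mathbb 1\{\|\nabla f_i(x_i^t)\|\le H/2\},\qquad\xi^t=\bar\eta^t-\mathbb E_t\bar\eta^t .$$
Lemma 2(b) and conditional independence give
$$\|\mathbb E_t\bar\eta^t\|\le9\epsilon,\qquad\mathbb E_t\|\boldsymbol\eta^t\|^2\le24nV,\qquad\mathbb E_t\|\xi^t\|^2\le24V/n .$$

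Let $\nabla^t=\nabla f(\bar x^t)$ and $\widehat\nabla^t=\nabla^t\mathbb 1\{\|\nabla^t\|^2\le500\nu\Delta\}$. For a sequence of vectors, write $|a|_t^2=T_\star^{-1}\sum_{s\le t}\|a^s\|^2$. For stacked vectors, divide also by $n$.

**The good event.** Consider the following events.

- **(E0)** $\|z_i^t\|\le(nT_\star)^{1/p}$ for all $i$ and all $t\le T$.
- **(E1)** $-\sum_{s\le t}\langle\widehat\nabla^s,\xi^s\rangle\le\frac1{4\nu}\sum_{s\le t}\|\widehat\nabla^s\|^2+T_\star\epsilon^2$ for all $t\le T$.
- **(E2)** $|\xi|_T^2\le24V/n$.
- **(E3)** $|\boldsymbol\eta|_T^2\le24V$.
- **(E4)** $\max_{t\le T}\|\sum_{s\le t}\xi^s\|\le T_\star\epsilon$.

By Markov's inequality, each of (E0), (E2) and (E3) fails with probability at most $1/50$. By (F1), (E1) fails with probability at most $96\nu\epsilon^2/\Delta$. By Doob's inequality, (E4) fails with probability at most $\epsilon^2/\Delta$. So all five hold with probability at least $0.9$.

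On this event we prove by induction that, for $s\le T+1$,
$$f(\bar x^s)-f^\star\le250\nu\Delta,\qquad\|\bar x^s\|\le62\nu\Delta/\epsilon,\qquad\max_i\|\nabla f_i(x_i^s)\|\le H/2. \tag{1}$$
We use the standard bound $\|\nabla f\|^2\le2(f-f^\star)$. It gives the case $s=1$, since $\sqrt{2\Delta}+\min\{A,\zeta\}\le H/2$. Suppose that (1) holds for all $s\le t$, where $t\le T$. For these $s$ we have $\widehat\nabla^s=\nabla^s$, and (E0) gives $u_i^s=\alpha(B\nabla f_i(x_i^s)+\eta_i^s)$. Therefore
$$\bar u^s=\alpha(B\nabla^s+b^s+\xi^s),\qquad\|b^s\|\le9\epsilon+\|\mathbf e^s\|/\sqrt n. \tag{2}$$

**Consensus gap.** Let $\delta_i^s=B(\nabla f_i-\nabla f)(\bar x^s)$, and set it to zero for $s\le0$. By (1),
$$\|(\nabla f_i-\nabla f)(\bar x^s)\|\le\min\{A,\zeta+2\|\bar x^s\|\}\le125\nu H_\epsilon\le H/4. \tag{3}$$
The vector $u_i^s/\alpha$ is the sum of $B\nabla^s$, $\delta_i^s$, $\eta_i^s$ and a remainder of norm at most $\|e_i^s\|$. The first term is common to all agents, so $M_j$ annihilates it. For the second term, write
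$$\sum_jM_j\boldsymbol\delta^{s-j}=K\boldsymbol\delta^s-\sum_jM_j(\boldsymbol\delta^s-\boldsymbol\delta^{s-j}).$$
The $j$-th difference is a sum of $j$ increments. These satisfy $\|\boldsymbol\delta^1\|\le\sqrt n\zeta$ and $\|\boldsymbol\delta^{s+1}-\boldsymbol\delta^s\|\le2\sqrt n\|\bar u^s\|$ for $s\ge1$. Lemma 1, (F2), (3) and Minkowski's inequality yield
$$|\mathbf e|_t\le\sqrt{\pi/2}\,\frac{\alpha\kappa H}4+\alpha\Gamma\Big(\frac\zeta{\sqrt{T_\star}}+2|\bar u|_t+|\mathbf e|_t+|\boldsymbol\eta|_t\Big).$$
The first term is at most $\epsilon/3$ by (C4). By (2), (E2) and (E3),
$$|\bar u|_t\le\alpha(|\nabla|_t+|\mathbf e|_t+9\epsilon)+\epsilon\sqrt{24\alpha},\qquad\alpha|\boldsymbol\eta|_t\le\epsilon\sqrt{24n\alpha}.$$
Since $\alpha\le4n\epsilon^2$, for small $\nu\epsilon$ we obtain
$$|\mathbf e|_t\le\epsilon+|\nabla|_t/(8\nu). \tag{4}$$

**Descent.** We have $\langle\nabla^s,B\nabla^s\rangle\ge\|\nabla^s\|^2/\nu$ and $\alpha\le1/(6\nu)$. Smoothness, (2) and Young's inequality give
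$$f(\bar x^{s+1})\le f(\bar x^s)-\frac\alpha{2\nu}\|\nabla^s\|^2+\frac{5\alpha\nu}4\|b^s\|^2-\alpha\langle\nabla^s,\xi^s\rangle+\frac{3\alpha^2}2\|\xi^s\|^2 .$$
Sum over $s\le t$ and apply (E1), (E2) and (4). Since $\alpha T_\star=\Delta/\epsilon^2$,
$$f(\bar x^{t+1})-f^\star+\frac{\Delta}{8\nu\epsilon^2}|\nabla|_t^2\le\Delta\Big(1+\frac52\cdot83\nu+1+36\Big)\le250\nu\Delta .$$
This proves the first part of (1) at $t+1$. It also gives $|\nabla|_t\le45\nu\epsilon$ and $|\mathbf e|_t\le7\epsilon$.

**Completing the induction.** By (2), (E4) and the Cauchy–Schwarz inequality,
$$\|\bar x^{t+1}\|\le\alpha T_\star(|\nabla|_t+|\mathbf e|_t+10\epsilon)\le62\nu\Delta/\epsilon .$$
Hence (3) holds at $t+1$. Lemma 1 and (E3) give
$$\|\mathbf e^{t+1}\|\le\alpha\Gamma\sqrt nH/2+n\Gamma\sqrt{24\Delta}\le H/8 .$$
Also $\|\nabla^{t+1}\|\le\sqrt{500\nu\Delta}\le H/8$. Adding these two bounds to (3) proves the last part of (1).

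Finally, $\mathcal E_T\le(T_\star/T)(|\nabla|_T+|\mathbf e|_T)^2\le(520\nu\epsilon)^2$. ∎

### A.3 Necessity: Proof of Theorem 2

Let $T=T(\Phi,\epsilon)$, and call $\{\mathcal E_T\le\epsilon^2\}$ the *success event*. On each problem, it meets every event of probability at least $1/2$.

Fix a unit vector $\omega$. Put $\phi(g)=\langle\omega,\Phi(g)\rangle$ and $y_i^t=\langle\omega,x_i^t\rangle$. Every test problem below has global cost $f(x)=F(\langle\omega,x\rangle)$, so its error depends only on the $y_i^t$. These obey Lemma 1 with $\phi(g_i^t)$ in place of $u_i^t$. We write $[y]_b$ for the projection of $y$ onto $[-b,b]$.

Let $R=\Delta/(8\epsilon)$. Fix a smooth function $\chi$ that equals $0$ on $(-\infty,1/4]$ and $1$ on $[1/2,\infty)$, and define
$$\ell_v(x)=\langle v,x\rangle\,\chi(\|x\|/R).$$
Then $\nabla\ell_v(0)=0$, and $\nabla\ell_v(x)=v$ for $\|x\|\ge R/2$. For an absolute constant $C_\chi\ge1$, we have $\|\nabla\ell_v\|\le C_\chi\|v\|$ and $\|\nabla^2\ell_v\|\le C_\chi\|v\|/R$. Set $C_0=16C_\chi$ and $h=H_\epsilon/C_0$. For small $\epsilon$,
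$$h\ge\max\{1,n\sqrt\Delta\},\qquad C_\chi h\le\min\{R/2,A/16\}.$$
These inequalities ensure Assumptions 2 and 3 for the problems below.

Split the agents into three groups of $m=\lfloor n/4\rfloor\ge n/7$ *probes*, and $m_0=n-3m\ge n/4$ *carriers*. In Steps 2, 3 and 5, each carrier has cost $(n/m_0)f$, and the probes' costs sum to zero.

**Step 1: the iterates must travel.** Let $4\epsilon\le b\le\sqrt\Delta/4$. Give all agents the same cost, with exact gradients and $F'(y)=[(y-\Delta/(2b))/4]_b$. They move by $-\phi(-b\omega)$ per step, with $|F'|=b$, until they pass $\Delta/(2b)-4b\ge\Delta/(4b)$. Success therefore requires
$$-T\phi(-b\omega)\ge\frac\Delta{4b},\qquad T\ge2. \tag{5}$$
With $F(y)=(y-4\epsilon)^2/2$ instead, the error at time $2$ gives $|\phi(-4\epsilon\omega)|\le5\sqrt T\epsilon$. Combining this with (5) at $b=4\epsilon$, we get
$$T^{3/2}\ge\Delta/(80\epsilon^2). \tag{6}$$

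**Step 2: a crude bound on $\phi$.** For $g\ne0$, let $q=\frac14\min\{1,\|g\|^{-p}\}$. Let $\pi_g$ be the law with mass $q$ at $g$, mass $q\|g\|$ at $-g/\|g\|$, and the remaining mass at $0$. The mass at $0$ is at least $1/2$. The law has mean zero and $p$-th moment at most $1/2$.

Define problem $\mathsf Q(g)$ by $F'(y)=[y]_h/4$. The carriers receive exact gradients. The probes have zero cost and receive independent samples from $\pi_g$. By Jensen's inequality if all $|y_i|\le h$, and trivially otherwise,
$$\min\{\bar y^2,h^2/n\}\le\frac1n\sum_i[y_i]_h^2 .$$
So success implies
$$\sum_{t\le T}\min\{(\bar y^t)^2,h^2/n\}\le16T\epsilon^2. \tag{7}$$

We claim that, if $\|g\|\le C_\chi h$ and $q(T-1)\ge8$, then
$$|\phi(g)-\phi(0)|\le96n\epsilon\max\{1,\|g\|\}. \tag{8}$$
Let $r=12\epsilon/\sqrt q$, which is at most $h/\sqrt n$ for small $\epsilon$. If (8) fails, then $|\phi(g)-\phi(0)|>4nr$. Condition on the past and on all current samples except that of one probe. At least one of its outcomes $g$ and $0$ makes $|\bar y^{t+1}-\bar y^t|>2r$. The number of such steps therefore dominates a binomial variable with parameters $T-1$ and $q$.

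By Chebyshev's inequality, this number is at least $q(T-1)/2$ with probability at least $1/2$. In that case $|\bar y^t|>r$ for at least $q(T-1)/4\ge qT/8$ times $t\le T$. But (7) allows at most $qT/9$ such times. This proves (8).

**Step 3: approximate additivity.** Let $\varrho\in[1,h]$, and assume
$$T\ge1+32C_\chi^2\varrho^2. \tag{9}$$
Then (8) holds for $\|g\|\le C_\chi\varrho$, and on this ball $|\phi-\phi(0)|=O_*(1)$. Put
$$\theta=\frac{\phi(\omega)+\phi(-\omega)}2,\qquad a=\frac{\phi(\omega)-\phi(-\omega)}2,$$
so that $|a|\le96n\epsilon$. For $v_1+v_2+v_3=0$ with $\|v_j\|\le\varrho$, let
$$\mu=\mu(v_1,v_2,v_3)=\frac1n\Big(m_0\theta+m\sum_j\phi(v_j)\Big).$$
We claim that
$$|\mu|\le16|a|\epsilon+O_*(1)/T. \tag{10}$$

We may assume $|\mu|>16|a|\epsilon$. We may also assume $\mu<0$, since otherwise we use the mirror image of the function $F$ below. Take $F'(y)=[(y-R)/4]_{4\epsilon}$. The probes in group $j$ have cost $\ell_{v_j}$ and exact gradients. Each carrier receives $\omega$ or $-\omega$, with probabilities chosen to give the correct mean. Its noise has second moment at most $1$.

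All samples have norm at most $C_\chi\varrho$. By Lemma 1 and $M_j\mathbf 1=0$, there is $E=O_*(1)$ such that $|y_i^t-\bar y^t|+16\epsilon\le E$ always. Call $t$ *good* if $|\bar y^t-R|<E$. At any other time, every agent has $|F'|=4\epsilon$. So success requires at least $15T/16$ good times.

Whenever $\bar y^t\ge R/2+E$, the probes' gradients equal the $v_j$, and
$$\bar y^{t+1}-\bar y^t=-\mu-\frac a{m_0}\sum_{i\text{ carrier}}F'(y_i^t)-X_t\ \ge\ \frac34|\mu|-X_t .$$
Here $X_t$ is the centered contribution of the carriers, and $\mathbb E_tX_t^2\le a^2\le6n|\mu|$. Let $t_0$ be the first good time. Apply (F1) to $X_t\mathbb 1\{t\ge t_0\}$ with parameters $1/(24n)$ and $96n$. With probability at least $3/4$, either $t_0=\infty$ or
$$\sum_{t=t_0}^{t_0+j-1}X_t\le96n+j|\mu|/4\qquad\text{for all }j .$$
In the latter case, induction on $j$ gives $\bar y^{t_0+j}\ge R-E-96n+j|\mu|/2$. The induction continues because this bound exceeds $R/2+E$ for small $\epsilon$. So there are at most $1+(4E+192n)/|\mu|$ good times. Comparing with $15T/16$ proves (10).

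Let $\beta$ denote the right side of (10). Since $2\theta=3\mu(\omega,-\omega,0)-\mu(0,0,0)$, we have $|\theta|\le2\beta$. Hence $|\sum_j\phi(v_j)|\le C\beta$ for every triple as above. It follows that
$$|\phi(0)|,\quad|\phi(v)+\phi(-v)|,\quad|\phi(v+v')-\phi(v)-\phi(v')|\ \le\ C\beta \tag{11}$$
whenever all arguments have norm at most $\varrho$.

For a unit vector $w$, let $\delta(r)=\phi(rw)-r\phi(\varrho w)/\varrho$. The supremum $\delta_{\max}$ of $|\delta|$ on $[0,\varrho]$ is finite by (8). For $r\le\varrho/2$, (11) gives $|\delta(r)|\le|\delta(2r)|/2+C\beta$. For $r>\varrho/2$, it gives $|\delta(r)|\le|\delta(\varrho-r)|+C\beta$, because $\delta(\varrho)=0$. So $\delta_{\max}\le\delta_{\max}/2+C\beta$. Using (11) again for negative $r$, we conclude that
$$|\phi(rw)-r\phi(\varrho w)/\varrho|\le C\beta\qquad\text{for }|r|\le\varrho. \tag{12}$$

**Step 4: the slope and (C1).** Let $\alpha_\omega=\phi(\varrho\omega)/\varrho$. By (12), $|a-\alpha_\omega|\le C\beta$, and hence $\beta\le C|\alpha_\omega|\epsilon+O_*(1)/T$. Now (5) with $b=4\epsilon$ gives
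$$\Delta/(16\epsilon)\le C|\alpha_\omega|\epsilon T+O_*(1).$$
Thus $|\alpha_\omega|\epsilon^2T\ge c\Delta$. It follows that $\beta\le C|\alpha_\omega|\epsilon$ and $|\alpha_\omega|\le2|a|$.

If $\alpha_\omega$ were negative, (12) would give $\phi(-b\omega)>0$ for $b$ equal to a large absolute multiple of $\epsilon$. This contradicts (5). Therefore
$$0<\alpha_\omega\le192n\epsilon,\qquad\alpha_\omega\epsilon^2T\ge c\Delta,\qquad\beta\le C\alpha_\omega\epsilon. \tag{13}$$

By (6), hypothesis (9) holds for $\varrho=1$. Then (13) gives $T\ge c\Delta/(n\epsilon^3)$. Since $h\le\Delta/\epsilon$, hypothesis (9) also holds for $\varrho=h$. From now on we take $\varrho=h$.

Let $S$ have columns $\Phi(h\mathsf e_j)/h$, where $\mathsf e_1,\dots,\mathsf e_d$ is the standard basis. This matrix does not depend on $\omega$. It is a multiple of $I$ if $\Phi$ commutes with signed permutations. Adding the coordinates of $g$ one at a time and using (11) and (12), we get
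$$|\phi(g)-\langle\omega,Sg\rangle|\le CD\alpha_\omega\epsilon\qquad\text{for }\|g\|\le h. \tag{14}$$
For a joint map, $\Phi(hw)=hSw$ for every unit $w$, so (12) alone gives (14) with $D=1$.

Taking $g=h\omega$ shows that $\langle\omega,S\omega\rangle\ge\alpha_\omega/2$. Since $\omega$ is arbitrary, $S$ is a slope, $\alpha_\omega\le2\alpha$, and $\underline\alpha\,\epsilon^2T\ge c\Delta$. The last inequality is the claimed bound on $T$. Taking the supremum over $\omega$ in (14) gives (C1).

**Step 5: (C2) and (C3).** Return to $\mathsf Q(g)$, now with any $\|g\|\ge1$. Let $\tau=\lceil1/\alpha_\omega\rceil$. By (13), $\tau\le2/\alpha_\omega$ and $T\ge2\tau$. Write
$$\bar y^t-\bar y^{t+1}=Y_t+Y_t',$$
where $Y_t$ is the contribution of the probes and $Y_t'$ that of the carriers. The $Y_t$ are i.i.d. By (12) with $w=\omega$,
$$|Y_t'|\le\frac{\alpha_\omega}{m_0}\sum_{i\text{ carrier}}|F'(y_i^t)|+C\alpha_\omega\epsilon .$$
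So $\sum_{t\le T}(Y_t')^2\le C\alpha_\omega^2T\epsilon^2$ on the success event. Put
$$Z_t=\sum_{s=t}^{t+\tau-1}Y_s=\bar y^t-\bar y^{t+\tau}-\sum_{s=t}^{t+\tau-1}Y_s',\qquad U_t=\min\{Z_t^2,\Delta\}.$$
Since $\Delta\le h^2/n$, (7) and the Cauchy–Schwarz inequality give $\sum_{t\le T-\tau}U_t\le CT\epsilon^2$ on the success event.

The $U_t$ have a common mean $\bar U$ and lie in $[0,\Delta]$. Two of them are independent if their indices differ by at least $\tau$. Their sum therefore has variance at most $2\tau(T-\tau)\Delta\bar U$. By Chebyshev's inequality and (13), the sum falls below half its mean with probability at most $C\epsilon^2/\bar U$. Either this bound exceeds $1/2$, or the sum is at least half its mean somewhere on the success event. In both cases, with $Z=Z_1$,
$$\mathbb E\min\{Z^2,\Delta\}\le C\epsilon^2. \tag{15}$$

The variable $Z$ is a sum of $N=3m\tau\asymp n/\alpha_\omega$ independent copies of $X=\phi(z)/n$, where $z\sim\pi_g$. Let $J=(\phi(g)-\phi(0))/n$ and $s=1/\max\{\sqrt\Delta,|J|\}$. With $X'$ an independent copy of $X$,
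$$|\mathbb Ee^{\mathrm isX}|^2=\mathbb E\cos s(X-X')\le1-q(1-\cos sJ)\le1-\frac{q\min\{J^2,\Delta\}}{3\Delta}.$$
On the other hand, $1-\cos sZ\le2\min\{Z^2,\Delta\}/\Delta$. So (15) gives $|\mathbb Ee^{\mathrm isX}|^N\ge1-C\epsilon^2/\Delta$. Hence
$$Nq\min\{J^2,\Delta\}\le C\epsilon^2 .$$
Now restrict to
$$1\le\|g\|^p\le\frac{c\,n\Delta}{\alpha_\omega\epsilon^2}. \tag{16}$$
For small enough $c$, the minimum cannot equal $\Delta$. Since $|\phi(0)|\le C\alpha_\omega\epsilon$, we obtain
$$\phi(g)^2\le Cn\alpha_\omega\epsilon^2\|g\|^p. \tag{17}$$

Applying (17) at $g$ and at $-g/\|g\|$ gives $\operatorname{Var}Z\le N\,\mathbb EX^2\le C\epsilon^2$. By this and (15), the events $|Z-\mathbb EZ|\le C\epsilon$ and $|Z|\le C\epsilon$ each have probability at least $3/4$. So $|\mathbb EZ|\le C\epsilon$, that is, $|\mathbb E\phi(z)|\le C\alpha_\omega\epsilon$. Subtract $\mathbb E\langle\omega,Sz\rangle=0$, use (14) at the other two atoms of $\pi_g$, and divide by $q$. This gives
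$$|\phi(g)-\langle\omega,Sg\rangle|\le CD\alpha_\omega\epsilon\|g\|^p. \tag{18}$$

By (13), the upper limit in (16) is at least $c\Delta/\epsilon^3$, while $h^p=O_*(\epsilon^{-2})$. Also $\alpha_\omega\le2\alpha$. So for large $C$, the range (16) contains the interval $[H,G]$ in the definition of $(CD\epsilon,H)$-admissibility, for every $H\in[1,h]$. Taking suprema over $\omega$ in (17) and (18) proves (C3) and (C2).

**Step 6: (C4).** Choose unit vectors $\omega,w$ with $\langle\omega,Sw\rangle=\alpha$. By (14) and (17) at $g=w$, we have $\alpha\le Cn\epsilon^2$. So $|\phi(g)|\le2\alpha h=O_*(\epsilon)$ for $\|g\|\le h$.

Centering a maximizer in the definition of $\kappa$ gives $\mathbf s\in[-2,2]^n$ with zero sum and $\|K\mathbf s\|=\kappa\sqrt n$. Let $b=h/(4C_\chi)$. Use exact gradients and the costs $f_i=f+s_i\ell_{bw}$, where
$$F'(R\pm y)=\pm\min\big\{y/4,\ \max\{4\epsilon,(2\sqrt\Delta-y)/4\}\big\},\qquad y\ge0 .$$
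The initial gap is at most $4\epsilon R+\Delta/4\le\Delta$. All local gradients have norm at most $h$. So the steps of $\bar y^t$ and the gaps $|y_i^t-\bar y^t|$ are $O_*(\epsilon)$.

By success, some $t\in(T/2,T]$ has $\frac1n\sum_iF'(y_i^t)^2\le2\epsilon^2$. At that time some agent is within $16\epsilon$ of $R$. All agents therefore lie where $F'(y)=(y-R)/4$, and
$$\|\mathbf y^t-\bar y^t\mathbf 1\|\le\|\mathbf y^t-R\mathbf 1\|\le6\sqrt n\,\epsilon .$$
During the preceding $\lfloor1/\epsilon\rfloor$ steps, all $y_i$ were within $O_*(1)$ of $R$. By (14), $\phi(g_i)=\alpha bs_i+O_*(\alpha)$ at those steps. For the earlier terms in Lemma 1, we use $\sum_{j>1/\epsilon}\|M_j\|\le\Gamma\epsilon$ and $h\epsilon\le\Delta$. Together these give
$$\mathbf y^t-\bar y^t\mathbf 1=-\alpha bK\mathbf s+O_*(\alpha).$$
Since $\alpha=O_*(\epsilon^2)$, we conclude that $\alpha\kappa h\le C\epsilon$. This proves (C4). ∎

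### A.4 The Hierarchy: Proof of Theorem 3

Changing $\epsilon$ by an absolute factor changes each claimed expression by a factor depending only on $p$ and $k$. In this subsection, constants may depend on $p$ and $\psi$.

**Upper bounds.** We apply Theorem 1 with $H=520H_\epsilon$, $\eta=\alpha$ and $S=\alpha I$. Write $r=\|g\|$.

For hard clipping, take the parameters of Theorem 4. Conditions (C1) and (C4) are immediate. The distortion $\|\Psi(g)-g\|$ vanishes for $r\le\gamma$, and is at most $r\le\gamma^{1-p}r^p\le\epsilon r^p$ otherwise. This gives (C2). The bound $\min\{r,\gamma\}^2\le\gamma^{2-p}r^p$ gives (C3). Finally, $\gamma^{2-p}=\gamma_-^{2-p}$ for small $\epsilon$. This is trivial if $p=2$, and follows from $H\le520\Delta/\epsilon\le\gamma_-$ if $p<2$. So $T_\star\le C\,\mathcal T(\gamma_-)$.

For a profile of order $k$, take $\gamma=C'\max\{\gamma_-,\gamma_k\}$ with $C'$ large. We have
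$$\|\Psi(g)-g\|\le C\min\{r,r^k\gamma^{1-k}\},\qquad\|\Psi(g)\|\le C\min\{r,\gamma\}. \tag{19}$$
Condition (C1) follows from $\gamma\ge C'\gamma_k$. On $[H,\gamma]$, the function $Cr^{k-p}\gamma^{1-k}$ is monotone and is at most $\epsilon$ at both endpoints. Beyond $\gamma$ we have $Cr^{1-p}\le\epsilon$. This gives (C2).

Condition (C3) holds if $C\alpha\min\{\gamma,G\}^{2-p}\le n\epsilon^2$. Let $\widehat\gamma=\min\{\gamma_+,\max\{\gamma_-,\gamma_k\}\}$, which is the median in the statement because $\gamma_-\le\gamma_+$. Set
$$\alpha=\min\{c'n\epsilon^2\widehat\gamma^{\,p-2},\ \epsilon/(\kappa H)\}.$$
If $\widehat\gamma<\gamma_+$, then $\gamma=C'\widehat\gamma$, and (C3) holds for small $c'$. If $\widehat\gamma=\gamma_+$, we use $H\le\gamma_+$ and $\gamma_+^{2p-2}=\Delta/\epsilon^4$ to get
$$\alpha G^{2-p}\le\alpha H^{2-p}+\alpha^{\frac{2p-2}p}\Big(\frac{n\Delta}{\epsilon^2}\Big)^{\frac{2-p}p}\le\Big(c'+(c')^{\frac{2p-2}p}\Big)n\epsilon^2 .$$
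So (C3) again holds for small $c'$, and $T_\star\le C\,\mathcal T(\widehat\gamma)$. The last computation also covers $\Phi(g)=\alpha g$.

Since $\psi(r)/r$ is nonincreasing, a component-wise map distorts $g$ no more than its joint version does. The second bound in (19) holds for it with $\sqrt d\,\gamma$ in place of $\gamma$. So it suffices to divide $\alpha$ by a constant depending on $d$.

**Lower bounds.** One-dimensional problems embed along $\mathsf e_1$. The complexity of $\Phi$ is therefore at least that of the scalar map $r\mapsto\langle\mathsf e_1,\Phi(r\mathsf e_1)\rangle$. If this complexity is finite, Theorem 2 with $d=1$ shows that the scalar map is $(C\epsilon,h)$-admissible with some slope $\alpha>0$, and that $T\ge c\Delta/(\alpha\epsilon^2)$. Write the scalar map as $\alpha\Psi$.

Lemma 2(a) gives $\alpha\le Cn\epsilon^2\gamma_-^{p-2}$, and (C4) gives $\alpha\kappa H_\epsilon\le C\epsilon$. Hence $T\ge c\,\mathcal T(\gamma_-)$, which proves part 1.

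Condition (C1) at $h/2$ and at $h$ gives
$$\Big|\frac{2\Psi(h/2)}{\Psi(h)}-1\Big|\le\frac{C\epsilon}h. \tag{20}$$
For a homogeneous map of degree other than one, the left side is a positive constant. This proves part 4.

For a profile, the left side of (20) equals $2\psi(y/2)/\psi(y)-1$ at $y=h/\gamma$. This continuous function of $y$ is positive, since by concavity a zero would force $\psi$ to be linear on $[0,y]$. It is asymptotic to a positive multiple of $y^{k-1}$ at zero, and tends to $1$ at infinity. So it is at least $c\min\{1,y^{k-1}\}$. For small $\epsilon$, (20) therefore forces $\gamma\ge\max\{h,c\gamma_k\}$.

For $h\le r\le\gamma$, concavity gives $\Psi(r)/r\ge\psi(1)\Psi(h)/h\ge\psi(1)/2$. Applying (C3) at $r=\min\{\gamma,G\}$, we obtain
$$\alpha\min\{\gamma,G\}^{2-p}\le Cn\epsilon^2. \tag{21}$$
If $G\le\gamma$, then
$$G^p\ge\frac{c\,n\Delta}{\alpha\epsilon^2}\ge\frac{c\,\Delta G^{2-p}}{\epsilon^4},$$
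so $G\ge c\gamma_+$. In either case, (21) gives $\alpha\le Cn\epsilon^2\min\{\gamma_k,\gamma_+\}^{p-2}$. Together with part 1, this proves part 2. For $\Phi(g)=\eta g$, (21) holds with $\gamma=\infty$, which proves part 3. ∎

### A.5 High-Probability and In-Expectation Results: Proof of Theorem 4

The bound on $T$ was proved in A.4. For hard clipping, (C2) and (C3) hold for all $\|g\|\ge H$. The proof in A.2 therefore applies with $\widetilde\Psi=\Psi$ and $\nu=1$, and (E0) is not needed. Moreover,
$$\|\eta_i^t\|\le2\gamma,\qquad\|\xi^t\|\le4\gamma,\qquad\alpha\gamma\le n\epsilon^2\gamma^{p-1}=O_*(\epsilon).$$
It remains to sharpen the failure probabilities of (E1)–(E4).

For (E1), let $X_t=-\langle\widehat\nabla^t,\xi^t\rangle$ and $\theta=\min\{1/(90\gamma\sqrt\Delta),\,n/(96V)\}$. Then $|\theta X_t|\le1$, and
$$\mathbb E_te^{\theta X_t}\le\exp(\theta^2\mathbb E_tX_t^2)\le\exp(\theta\|\widehat\nabla^t\|^2/4).$$
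By the maximal inequality for nonnegative supermartingales, (E1) fails with probability at most $e^{-\theta\Delta/\alpha}\le e^{-c_*/\epsilon}$.

For (E2) and (E3), a variable $Y_t\in[0,b]$ satisfies $\mathbb E_te^{Y_t/b}\le e^{2\mathbb E_tY_t/b}$. So if $\sum_t\mathbb E_tY_t\le r/50$, then $\mathbb P(\sum_tY_t>r)\le e^{-r/(2b)}$. In both events, $r/b\ge c\Delta/(\alpha\gamma)^2\ge c_*/\epsilon^2$.

For (E4), apply (F3) with $r=\Delta/(\alpha\epsilon)$, $v=24\Delta/\alpha^2$ and $b=4\gamma$. The failure probability is at most $2e^{-c_*/\epsilon^2}$. A union bound, after decreasing $c_*$, proves the high-probability claim.

Finally, Lemma 1 gives the deterministic bound
$$\|\nabla f(x_i^t)\|\le\sqrt{2\Delta}+(T+\Gamma\sqrt n)\alpha\gamma\qquad\text{for }t\le T,$$
which is polynomial in $1/\epsilon$. The failure event therefore contributes $o(\epsilon^2)$ to $\mathbb E\,\mathcal E_T$. ∎
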